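\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Sig}{\Sigma_2^p}

\title{Complexity of the Core and of Setwise Stability\\ in Many-to-Many Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents on both sides of a market take several partners, there may be no matching that is safe from deviations by groups. We determine the computational complexity of three standard solution concepts for such markets, the \emph{core}, the \emph{strong core} and \emph{setwise stability}, under responsive preferences and for all bounds on the quotas of the two sides. If nobody takes more than two partners, each concept can be verified in polynomial time, and deciding existence is $\NP$-complete. Once just three agents may take three partners, verification becomes $\coNP$-complete and existence becomes $\Sig$-complete. The lower bounds hold for additive preferences. They apply to every solution concept between setwise stability and the core, because it is already hard to tell a market with a setwise stable matching from a market with an empty core.
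\end{abstract}

\section{Introduction}

In a college admissions market with responsive preferences, a designer who protects a matching against pairs has also protected it against groups of any size. The Deferred Acceptance algorithm therefore finds a core matching in polynomial time \citep{GS62,RS90}. This guarantee depends on each student wanting a single place.

Many markets lack that feature. In the British markets studied by \citet{Roth91}, for example, a medical graduate needs two positions and a consultant may hire several graduates. Pairwise stable matchings still exist in such many-to-many markets \citep{Roth84}, but they need not lie in the core \citep{Blair88}. An agent may agree to take on a poor partner as the price of obtaining an excellent one, and a ring of such bargains can benefit all of its members. \citet{Sot99} therefore introduced \emph{setwise stability}, which rules out every profitable deviation by a group, and showed that setwise stable matchings can fail to exist. \citet{KU06} showed that even the core can be empty under responsive preferences. Later work compared these concepts and gave sufficient conditions for existence \citep{EO06,KW09}, and setwise stability is now also used in multilateral and regulated markets \citep{BH21,Huang26}.

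Since existence is not guaranteed, one would like to decide, for the market at hand, whether such a matching exists. The closest earlier result is due to \citet{BC24}. They study the strong core under lexicographic preferences and prove that deciding its nonemptiness is $\NP$-hard and that testing membership is $\coNP$-complete. To our knowledge, the complexity of the core and of setwise stability in the standard responsive model has remained open, as has the size of the quotas at which the difficulty begins. We settle both questions.

We first look at markets in which every quota is at most two. There are exponentially many coalitions even here, yet we show that a blocking one can be found in polynomial time (Theorem~\ref{thm:verify}). Blocking coalitions correspond to cycles in a graph in which only certain pairs of edges may follow one another. Path problems with such restrictions are $\NP$-complete in general \citep{Sze03}, but responsiveness lets us reduce ours to perfect matching. We also show that in these markets a matching is setwise stable exactly when it is pairwise stable and in the core (Theorem~\ref{thm:equiv}). This contrasts with general markets, where setwise stability is strictly more demanding \citep{Sot99}.

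We then turn to existence. With quotas at most two, it is $\NP$-hard to distinguish markets that have a setwise stable matching from markets whose core is empty (Theorem~\ref{thm:np}). If three firms have quota three, the same problem is $\Sig$-hard (Theorem~\ref{thm:sigma}). Together these results give a complete classification by quotas (Corollary~\ref{cor:main}). One consequence is that, unless $\NP=\Sig$, existence cannot be translated in polynomial time into the feasibility of an integer program once quotas of three are allowed.\footnote{See \citet{GJ79} for $\NP$, $\coNP$ and the polynomial hierarchy, whose second level is $\Sig$.}

Hardness of group stability is known in several other models. These include trading networks \citep{FJST18}, markets with externalities \citep{BMRLJ12} and markets with couples \citep{HP26}. Completeness for $\Sig$ is known for additive hedonic games \citep{Woe13} and for matching with diversity constraints \citep{CGH20}. In our markets there are no externalities and no complementarities, and pairwise stable matchings always exist.

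Section~\ref{sec:model} describes the model. Section~\ref{sec:concepts} treats pairwise stability (\ref{sec:pair}), the core and the strong core (\ref{sec:core}), setwise stability (\ref{sec:setwise}), and the existence problem for the last three (\ref{sec:exist}). Section~\ref{sec:open} poses a question and Section~\ref{sec:conc} concludes.

\section{Model}\label{sec:model}

\subsection{Ingredients}

A \emph{market} has a finite set of \emph{firms} and a finite set of \emph{workers}, together called \emph{agents}. A simple bipartite graph $G$ records which firm--worker pairs are mutually acceptable. Each agent $i$ has a \emph{quota} $q_i\ge1$. A \emph{bundle} for $i$ is a set of at most $q_i$ neighbours of $i$ in $G$, and $i$ has a strict linear order $\succ_i$ over its bundles. We write $S\succeq_i T$ if $S\succ_i T$ or $S=T$.

A \emph{matching} $\mu$ is a set of edges of $G$ such that the set $\mu(i)$ of partners of each agent $i$ is a bundle. Agent $i$ is \emph{full} at $\mu$ if $|\mu(i)|=q_i$.

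\subsection{Assumptions on preferences}

Throughout the paper preferences are responsive in the sense of \citet{Roth85}.

\begin{definition}\label{def:resp}
The preferences of $i$ are \emph{responsive} if, for every bundle $S$ with $|S|<q_i$ and all neighbours $j,k\notin S$ of $i$,
\begin{enumerate}
\item[(a)] $S\cup\{j\}\succ_i S$, and
\item[(b)] $S\cup\{j\}\succ_i S\cup\{k\}$ if and only if $\{j\}\succ_i\{k\}$.
\end{enumerate}
\end{definition}

We abbreviate $\{j\}\succ_i\{k\}$ to $j\succ_i k$. By (a), nobody gains from dropping a partner, so every matching is individually rational.

Preferences are \emph{additive} if there are positive integers $u_i(j)$ such that bundles are ranked by $u_i(S):=\sum_{j\in S}u_i(j)$. Additive preferences are responsive. In our constructions some bundles have equal totals, and we break these ties as follows. If $i$ has $d$ neighbours, the utility of the $r$-th neighbour $j$ is replaced by $2^d u_i(j)+2^{r-1}$. The resulting preferences are strict and additive. In terms of the original utilities they satisfy
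\[
u_i(S)>u_i(T)\ \Longrightarrow\ S\succ_i T .
\]
We always calculate with the original utilities.

Our upper bounds only require that two bundles can be compared in polynomial time. Our lower bounds use quotas at most three, so they hold whether preferences are given by utilities or by complete lists of bundles.

\subsection{Special case: two-partner markets}

A \emph{two-partner market} is a market in which every quota is at most two. In such a market, each component of a matching is a path or a cycle.

\section{Solution concepts and their complexity}\label{sec:concepts}

For each solution concept we consider two problems. \emph{Verification} asks whether a given matching satisfies the concept. \emph{Existence} asks whether a given market has such a matching.

\subsection{Pairwise stability}\label{sec:pair}

We say that $i$ \emph{wants} a neighbour $j\notin\mu(i)$ at $\mu$ if $i$ is not full or $j\succ_i k$ for some $k\in\mu(i)$.

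\begin{definition}
A matching $\mu$ is \emph{pairwise stable} if no two agents want each other at $\mu$.
\end{definition}

Verification takes one pass over the edges of $G$, and existence is classical.

\begin{theorem}[\citealp{Roth84,BB00}]\label{thm:da}
Every market with responsive preferences has a pairwise stable matching, and one can be found in polynomial time.
\end{theorem}

\subsection{The core and the strong core}\label{sec:core}

The next two concepts concern groups that leave the market and match among themselves.

\begin{definition}
Let $A$ be a nonempty set of agents, and let $\nu$ be a matching all of whose edges have both ends in $A$.
\begin{enumerate}
\item $(A,\nu)$ is a \emph{block} of $\mu$ if $\nu(i)\succ_i\mu(i)$ for all $i\in A$. The \emph{core} is the set of matchings without a block.
\item $(A,\nu)$ is a \emph{weak block} of $\mu$ if $\nu(i)\succeq_i\mu(i)$ for all $i\in A$, with strict preference for at least one $i\in A$. The \emph{strong core} is the set of matchings without a weak block.
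\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:verify}
In a two-partner market, one can decide in polynomial time whether a given matching is in the core, and whether it is in the strong core.
\end{theorem}

\begin{proof}
Fix a matching $\mu$. Let $H$ be obtained from $G$ by adding a vertex $*$ adjacent to every agent. For distinct edges $e,f$ of $H$ at an agent $i$, let $P_i(e,f)$ be the set of agents joined to $i$ by $e$ or $f$. This set has one element if one of the edges leads to $*$, and two elements otherwise.

Call the pair $\{e,f\}$ \emph{improving} if $P_i(e,f)$ is a bundle and $P_i(e,f)\succ_i\mu(i)$. We also declare some pairs \emph{admissible}.
\begin{itemize}
\item Every improving pair is admissible.
\item Every pair of edges at $*$ is admissible, but not improving.
\item When testing the strong core, pairs with $P_i(e,f)=\mu(i)$ are admissible as well.
\end{itemize}
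A \emph{closed trail} is a closed walk that repeats no edge. Call it \emph{blocking} if every two cyclically consecutive edges form an admissible pair at the vertex between them, and at least one of these pairs is improving. We treat both concepts together, so ``block'' means ``weak block'' when we test the strong core.

\emph{Step 1: $\mu$ has a block if and only if $H$ has a blocking cycle.} Given a block $(A,\nu)$, choose $i\in A$ with $\nu(i)\succ_i\mu(i)$. Then $\nu(i)\neq\emptyset$, so the component of $i$ in $\nu$ is a cycle or a path with at least one edge. If it is a path, join both ends to $*$. In either case we obtain a blocking cycle. Conversely, the agents of a blocking cycle, with its edges that avoid $*$, form a block.

\emph{Step 2: a shortest blocking closed trail is a cycle.} Suppose that it visits a vertex $v$ twice. Let it enter by $e_1$ and leave by $f_1$ on one visit, and enter by $e_2$ and leave by $f_2$ on another. These four edges are distinct. Cutting at the two visits gives two shorter closed trails: $T_1$ runs from $f_1$ to $e_2$, and $T_2$ runs from $f_2$ to $e_1$. The only new pairs of consecutive edges are $\{e_2,f_1\}$ in $T_1$ and $\{e_1,f_2\}$ in $T_2$.

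If $v=*$, both new pairs are admissible. One of $T_1,T_2$ inherits an improving pair and is therefore blocking, a contradiction.

Suppose that $v$ is an agent. At least one of the admissible pairs $\{e_1,f_1\}$ and $\{e_2,f_2\}$ avoids the edge to $*$, so $q_v=2$. Rank the edges at $v$ according to $\succ_v$, with the edge to $*$ last. By symmetry, assume that $e_1$ is ranked above $e_2$. Then
\[
P_v(e_1,f_2)\succ_v P_v(e_2,f_2)\succeq_v\mu(v).
\]
The first comparison follows from Definition~\ref{def:resp}(a) if $e_2$ leads to $*$, and from Definition~\ref{def:resp}(b) otherwise. Hence $\{e_1,f_2\}$ is improving and $T_2$ is blocking, again a contradiction.

\emph{Step 3: blocking closed trails can be detected in polynomial time.} We use the standard correspondence between trails with restricted transitions and alternating cycles \citep[see, e.g.,][]{Ngu19}. Build a graph $H'$ with a vertex $(e,v)$ for each edge $e$ of $H$ and each end $v$ of $e$. For every edge $e=vv'$, join $(e,v)$ to $(e,v')$. These edges form a perfect matching $R$ of $H'$. For every admissible pair $\{e,f\}$ at $v$, join $(e,v)$ to $(f,v)$.

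Blocking closed trails of $H$ correspond to $R$-alternating cycles of $H'$ that contain the edge of an improving pair. An edge outside $R$ lies on an $R$-alternating cycle if and only if it lies in some perfect matching of $H'$. We can test this for every improving pair with the algorithm of \citet{Edm65}.
\end{proof}

The proof does not use that $G$ is bipartite. It therefore also covers the stable fixtures model of \citet{IS07} with quotas at most two.

\subsection{Setwise stability}\label{sec:setwise}

Setwise stability lets the members of a deviating group keep any of their existing partners outside the group.

\begin{definition}[\citealp{Sot99}]
Let $A$ be a nonempty set of agents and $\nu$ a matching. Then $(A,\nu)$ is a \emph{setwise block} of $\mu$ if
\begin{enumerate}
\item every edge of $\nu\setminus\mu$ has both ends in $A$, and
\item $\nu(i)\succ_i\mu(i)$ for all $i\in A$.
\end{enumerate}
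A matching is \emph{setwise stable} if it has no setwise block.
\end{definition}

Two agents who want each other give a setwise block: they match, and each of them who is full drops its worst partner. A weak block $(A,\nu)$ also gives a setwise block, with the group $\{i\in A:\nu(i)\ne\mu(i)\}$. Thus every setwise stable matching is pairwise stable, and
\begin{equation}\label{eq:chain}
\{\text{setwise stable matchings}\}\ \subseteq\ \text{strong core}\ \subseteq\ \text{core}.
\end{equation}

The following lemma describes how a group can block when no pair can. Its proof is in the spirit of the analysis of group deviations by \citet{KU06}.

\begin{lemma}\label{lem:cycle}
If $\mu$ is pairwise stable and $(A,\nu)$ is a setwise block of $\mu$, then $\nu\setminus\mu$ contains a cycle.
\end{lemma}

\begin{proof}
Let $i\in A$, and call the members of $\nu(i)\setminus\mu(i)$ the new partners of $i$. There is at least one, since no subset of $\mu(i)$ is preferred to $\mu(i)$. Let $n(i)\in A$ be the best new partner.

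We claim that $i$ wants $n(i)$ at $\mu$. Otherwise $i$ is full at $\mu$ and ranks every new partner below every member of $\mu(i)$. As $|\nu(i)|\le|\mu(i)|$, we can turn $\nu(i)$ into $\mu(i)$ by exchanging the new partners for dropped partners, one at a time, and then adding the remaining dropped partners. Each step is an improvement, which contradicts $\nu(i)\succ_i\mu(i)$.

By pairwise stability, $n(i)$ does not want $i$. The claim applied to $n(i)$ then gives $n(n(i))\ne i$. Iterating $n$ therefore leads to a cycle of length at least three, all of whose edges lie in $\nu\setminus\mu$.
\end{proof}

\begin{theorem}\label{thm:equiv}
In a two-partner market, a matching is setwise stable if and only if it is pairwise stable and in the core. In particular, setwise stability can be verified in polynomial time.
\end{theorem}

\begin{proof}
We have seen that both conditions are necessary. Conversely, suppose that $\mu$ is pairwise stable and has a setwise block $(A,\nu)$. Take the cycle given by Lemma~\ref{lem:cycle}. Every agent $i$ on it belongs to $A$. Since $q_i\le2$, the bundle $\nu(i)$ consists exactly of the two neighbours of $i$ on the cycle. So the agents and edges of the cycle form a block, and $\mu$ is not in the core. The last statement follows from Theorem~\ref{thm:verify}.
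\end{proof}

\subsection{Existence}\label{sec:exist}

We derive all of our lower bounds from one construction, which turns a weighted network into a market. It uses a device of \citet{FJST18}: a gadget with two states makes one of two nodes unavailable, and the constraints of the source problem are imposed by blocking cycles through the available nodes. The weights, and the control of matchings that are not pairwise stable, are specific to our setting.

\subsubsection{From networks to markets}

Consider a loopless directed multigraph with positive integer arc weights $\omega$, two distinct \emph{terminals} $s$ and $t$, and a number $q\in\{2,3\}$. The terminals have \emph{capacity} $q$, and every other node has capacity two. A set of arcs \emph{respects capacities} if the number of its arcs at each node is at most the capacity of that node. It is \emph{balanced} at a node if its arcs leaving the node have the same total weight as its arcs entering the node.

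A \emph{tour} is a nonempty set of arcs that respects capacities and is balanced at every node. At a non-terminal node, a tour thus has either no arc, or one entering and one leaving arc of equal weight.

\begin{definition}
Such a multigraph is a \emph{switching network} over a set $X$ of Boolean variables if
\begin{enumerate}
\item every tour has exactly $q$ arcs at $s$ and exactly $q$ arcs at $t$, and
\item each literal $\ell$ over $X$ has its own non-terminal \emph{switch node} $g_\ell$.
\end{enumerate}
A tour is \emph{open} under a truth assignment $\alpha$ to $X$ if it avoids $g_\ell$ for every literal $\ell$ that $\alpha$ makes false. The assignment $\alpha$ \emph{cuts} the network if no tour is open under $\alpha$.
\end{definition}

\begin{proposition}\label{prop:market}
Given a switching network, one can construct in polynomial time a market with additive preferences, in which three firms have quota $q$ and all other quotas are at most two, with the following properties.
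\begin{enumerate}
\item[(i)] From any assignment $\alpha$ one can compute in polynomial time a matching $\mu_\alpha$, which is setwise stable if $\alpha$ cuts the network.
\item[(ii)] If no assignment cuts the network, then the core is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make the network bipartite. Put $s$, $t$ and the nodes $g_x$ for $x\in X$ on the firm side. Put the nodes $g_{\neg x}$ on the worker side, and place the other nodes arbitrarily. Replace each arc by a directed path whose arcs have the same weight as the original. The path has one new inner node if the ends are on the same side and two otherwise, so that the sides can alternate along it. Tours of the new network correspond to tours of the old one. The underlying graph is now simple and bipartite, and no two original nodes are adjacent.

Next take three copies of the network, numbered $0,1,2$, with indices read modulo three. Identify the terminal $s$ of copy $j$ with the terminal $t$ of copy $j-1$, and call this node $z_j$. It has capacity $q$. Copy $j$ thus has $s=z_j$ and $t=z_{j+1}$. Let $\Lambda$ be one more than the total weight of a single copy. For $j=0,1,2$, multiply the weights in copy $j$ by $\Lambda^j$. Call the resulting weighted digraph $D$.

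\medskip
\noindent\emph{Claim. Let $Z$ be a set of arcs of $D$ that respects capacities. Suppose that at every node the weight of $Z$ leaving the node is at least the weight entering it. Then $Z$ is empty or is a tour of a single copy.}
\medskip

Summing over all nodes shows that $Z$ is balanced everywhere. At a terminal, two copies $j<j'$ in $\{0,1,2\}$ meet. The imbalance caused there by copy $j$ is smaller than $\Lambda^{j+1}$ in absolute value, while the imbalance caused by copy $j'$ is a multiple of $\Lambda^{j'}$. The two add up to zero, so both are zero. Hence the part of $Z$ in each copy is empty or a tour. A tour exhausts the capacity of both its terminals, and any two copies share a terminal. So at most one part is nonempty, which proves the claim.

We now define the market. Every node of $D$ becomes a \emph{node agent}, with quota equal to its capacity. Let $M$ be $100$ times the largest weight in $D$. There are three kinds of acceptable pairs.

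\emph{Arcs.} The ends of each arc $e$ of $D$ are mutually acceptable. If $e$ goes from $i$ to $k$, then
\[
u_i(k)=M+100\,\omega(e)+\beta_i(e),\qquad u_k(i)=M-100\,\omega(e)+\beta_k(e).
\]
Here $\beta_v(e)=8$ if $v$ is the terminal $t$ of the copy containing $e$, and $\beta_v(e)=7$ otherwise. Both utilities are positive. We identify the arc $e$ with the pair $ik$.

\emph{Reserves.} Each node agent $i$ has $2q_i$ \emph{reserves} on the opposite side. A reserve has quota one, has $i$ as its only neighbour, and is worth $M$ to $i$.

\emph{Switches.} For each variable $x\in X$ and each copy, we add two workers $h_x,w_x$ and two firms $h_{\neg x},f_x$, all with quota one. The only neighbour of $h_\ell$ is $g_\ell$. The pairs $g_xw_x$, $w_xf_x$, $f_xg_{\neg x}$ and $g_{\neg x}g_x$ are acceptable, and preferences are as follows:
\[
\begin{array}{llll}
g_x: & u(h_x)=M+10, & u(w_x)=M+6, & u(g_{\neg x})=M+2;\\[2pt]
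g_{\neg x}: & u(h_{\neg x})=M+10, & u(g_x)=M+6, & u(f_x)=M+2;\\[2pt]
w_x: & f_x\succ g_x; & &\\[2pt]
f_x: & g_{\neg x}\succ w_x. & &
\end{array}
\]
Call a switch agent $g_\ell$ \emph{content} if it holds its two partners worth $M+10$ and $M+6$. The agents $g_x$ and $g_{\neg x}$ of one copy cannot both be content. Indeed, if $g_{\neg x}$ is content, then it is matched to $g_x$, and so $g_x$ is not content.

We record three facts about a node agent $i$.
\begin{enumerate}
\item[(F1)] If a bundle is worth at least $q_iM$ to $i$, then its arcs leaving $i$ weigh at least as much as its arcs entering $i$. Otherwise it would be worth at most $q_iM-100+30$.
\item[(F2)] A tour gives utility $2M+14$ to each of its non-terminal nodes, $qM+7q$ to its terminal $s$, and $qM+8q$ to its terminal $t$.
\item[(F3)] A content switch agent has utility $2M+16$. Any other bundle without arcs is worth at most $2M+12$ to a switch agent. To a node agent $i$ that is not a switch agent, a bundle without arcs is worth at most $q_iM$.
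\end{enumerate}

\emph{Proof of (i).} Define $\mu_\alpha$ as follows. Each node agent $i$ that is not a switch agent takes its $q_i$ favourite reserves, and each $g_\ell$ takes $h_\ell$. In every copy, we add the pairs $g_xg_{\neg x}$ and $f_xw_x$ if $\alpha$ makes $x$ true, and the pairs $g_xw_x$ and $f_xg_{\neg x}$ otherwise. The switch agents of false literals are then content. Every node agent is full and values each of its partners at $M$ or more.

This matching is pairwise stable. The head of an arc values the tail at less than $M$ and so does not want it. No node agent wants one of its unmatched reserves. It remains to check the switches.
\begin{itemize}
\item If $x$ is true, the unused pairs are $g_xw_x$ and $f_xg_{\neg x}$. Here $w_x$ has its first choice and $g_{\neg x}$ is content.
\item If $x$ is false, the unused pairs are $f_xw_x$ and $g_xg_{\neg x}$. Here $f_x$ has its first choice and $g_x$ is content.
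\end{itemize}
So in each unused pair, one agent does not want the other.

Now suppose that $\alpha$ cuts the network and that $(A,\nu)$ is a setwise block of $\mu_\alpha$. By Lemma~\ref{lem:cycle}, $\nu$ contains a cycle. Only node agents have quota above one, so the cycle consists of node agents. Apart from arcs, the only acceptable pairs of node agents are the pairs $g_xg_{\neg x}$, and these are disjoint. Hence the set $Z$ of arcs in $\nu$ is nonempty.

The matching $\mu_\alpha$ contains no arc, so every end $i$ of an arc in $Z$ belongs to $A$. It follows that $u_i(\nu(i))\ge u_i(\mu_\alpha(i))\ge q_iM$. By (F1) and the claim, $Z$ is a tour of one copy. Since $\alpha$ cuts the network, $Z$ passes through the switch agent of a false literal. This agent belongs to $A$, but its utility falls from $2M+16$ to $2M+14$. This contradiction shows that $\mu_\alpha$ is setwise stable.

\emph{Proof of (ii).} Suppose that no assignment cuts the network and that $\mu$ is in the core. Each node agent $i$ has at least $q_i$ unmatched reserves, and it would block with $q_i$ of them if its utility were below $q_iM$. By (F1) and the claim, the set of arcs in $\mu$ is therefore empty or a tour of one copy. Choose $j$ so that all arcs of $\mu$ lie in copy $j+1$.

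Consider the agents of copy $j$. Apart from $z_{j+1}$, none of them holds an arc, because the terminals of copy $j+1$ are $z_{j+1}$ and $z_{j+2}$. The agent $z_{j+1}$ is the terminal $s$ of copy $j+1$, so its utility is at most $qM+7q$.

For each $x\in X$, choose one of the literals $x,\neg x$ whose switch agent in copy $j$ is not content. Let $\alpha$ make the chosen literals true. By assumption, copy $j$ has a tour $T$ that is open under $\alpha$, so no switch agent on $T$ is content. Regard $T$ as a matching, and compare it with $\mu$ using (F2) and (F3):
\[
\begin{array}{l|c|c}
\text{agent on }T & \text{utility at }\mu & \text{utility at }T\\ \hline
\text{non-terminal} & \le 2M+12 & 2M+14\\
z_j & \le qM & qM+7q\\
z_{j+1} & \le qM+7q & qM+8q
\end{array}
\]
Every agent on $T$ gains strictly. So these agents block $\mu$, a contradiction.
\end{proof}

The three copies in this proof play the roles of the three pairs in the roommates example of \citet{GS62}: whichever of them forms, another one blocks it.

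\subsubsection{Existence in two-partner markets}

\begin{theorem}\label{thm:np}
It is $\NP$-hard to distinguish two-partner markets with additive preferences that have a setwise stable matching from those that have an empty core.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-Sat}. Let $\psi$ be a formula over $X$ with clauses $C_1,\dots,C_m$, each consisting of three literals on distinct variables. Take $q=2$, terminals $s,t$, and a node $g_\ell$ for each literal. For each clause $C_k=(\ell_1\vee\ell_2\vee\ell_3)$, add a directed cycle
\[
s\to g_{\neg\ell_1}\to g_{\neg\ell_2}\to g_{\neg\ell_3}\to t\to s
\]
of new arcs, each of weight $k$.

All capacities are two, so a tour is a union of node-disjoint directed cycles, each having constant weight. The arcs of weight $k$ form only the cycle of $C_k$, and all clause cycles pass through $s$. Hence the tours are exactly the $m$ clause cycles, and we have a switching network.

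The cycle of $C_k$ is open under $\alpha$ if and only if $\alpha$ makes all three literals of $C_k$ false. So $\alpha$ cuts the network if and only if it satisfies $\psi$. The theorem follows from Proposition~\ref{prop:market}.
\end{proof}

\subsubsection{Existence with larger quotas}

A terminal of capacity three can force a tour to contain two disjoint paths. We use this to make the search for a blocking group itself hard.

\begin{theorem}\label{thm:sigma}
Consider markets with additive preferences in which three firms have quota three and all other quotas are at most two.
\begin{enumerate}
\item It is $\Sig$-hard to distinguish such markets that have a setwise stable matching from those that have an empty core.
\item Given such a market and a matching $\mu$, it is $\coNP$-hard to distinguish the case that $\mu$ is setwise stable from the case that the core is empty.
\end{enumerate}
\end{theorem}

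\begin{proof}
Let $\varphi(X,Y)$ be a 3-CNF formula with clauses $C_1,\dots,C_m$ and variables $X\cup Y=\{v_1,\dots,v_n\}$. It is $\Sig$-complete to decide whether some assignment $\alpha$ to $X$ makes $\varphi(\alpha,Y)$ unsatisfiable \citep{Sto76,Wra76}. We encode $\varphi$ by two disjoint paths, in the manner of \citet{EIS76}.

Take $q=3$. The nodes are $s,t,p_0,\dots,p_n,r_0,\dots,r_m$, a node $g_\ell$ for each literal over $X\cup Y$, and an \emph{occurrence node} $o_{k,\ell}$ for each literal $\ell$ of each clause $C_k$. Only the nodes $g_\ell$ of literals over $X$ serve as switch nodes. The arcs are as follows.
\begin{itemize}
\item \emph{Weight 1.} There are arcs $s\to p_0$ and $p_n\to t$. For each $i$ and each $\ell\in\{v_i,\neg v_i\}$, there is a directed path from $p_{i-1}$ to $p_i$, called the \emph{branch} of $\ell$. It visits $g_\ell$ and then all occurrence nodes of the opposite literal $\neg\ell$.
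\item \emph{Weight 2.} There are arcs $s\to r_0$ and $r_m\to t$. For each occurrence node there are arcs $r_{k-1}\to o_{k,\ell}$ and $o_{k,\ell}\to r_k$.
\item \emph{Weight 3.} There is a single arc $t\to s$.
\end{itemize}

We determine the tours. At $s$, one arc of weight $3$ enters and arcs of weights $1$ and $2$ leave. A tour therefore uses all three arcs at $s$ or none, and the same holds at $t$. The arcs of weight $1$ form an acyclic digraph, as do the arcs of weight $2$, and a tour keeps its weight when it passes through a non-terminal node. So every arc of weight $1$ or $2$ in a tour lies on an $s$--$t$ path of that weight within the tour.

It follows that every tour uses all the arcs at $s$ and at $t$, so we have a switching network. Moreover, the tours are exactly the sets consisting of the arc $t\to s$, an $s$--$t$ path $P_1$ of weight-$1$ arcs, and an $s$--$t$ path $P_2$ of weight-$2$ arcs that shares no inner node with $P_1$.

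The path $P_1$ takes one branch for each variable. Let $\gamma$ be the assignment that makes the literals of these branches true. This is a bijection between the choices of $P_1$ and the assignments to $X\cup Y$. The occurrence nodes on $P_1$ are precisely those of the literals that are false under $\gamma$. The path $P_2$ needs one unused occurrence node in every clause, so it exists if and only if $\gamma$ satisfies $\varphi$. Finally, the tour is open under $\alpha$ if and only if $\gamma$ agrees with $\alpha$ on $X$.

Thus $\alpha$ cuts the network if and only if $\varphi(\alpha,Y)$ is unsatisfiable, and Proposition~\ref{prop:market} gives the first statement.

For the second statement, take $X=\emptyset$, and let $\mu=\mu_\alpha$ for the empty assignment $\alpha$. By Proposition~\ref{prop:market}, $\mu$ is setwise stable if $\varphi$ is unsatisfiable, and the core is empty otherwise.
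\end{proof}

Theorems~\ref{thm:np} and~\ref{thm:sigma} give lower bounds for every solution concept that accepts all setwise stable matchings and accepts only core matchings. For the three concepts in \eqref{eq:chain}, these bounds are tight.

\begin{corollary}\label{cor:main}
Fix positive integers $Q_F$ and $Q_W$. Consider markets with responsive preferences in which firms have quotas at most $Q_F$ and workers have quotas at most $Q_W$. For each of the core, the strong core and setwise stability, the complexity is as follows.
\begin{center}
\begin{tabular}{l|c|c}
Quota bounds & Verification & Existence\\ \hline
$\min\{Q_F,Q_W\}=1$ & polynomial & always exists\\
$Q_F=Q_W=2$ & polynomial & $\NP$-complete\\
all other cases & $\coNP$-complete & $\Sig$-complete
\end{tabular}
\end{center}
The hardness results hold even for additive preferences.
\end{corollary}

\begin{proof}
The first row is classical, and we include its proof for completeness. If one side has unit quotas, no matching contains a cycle. By Lemma~\ref{lem:cycle}, setwise stability then coincides with pairwise stability. Theorem~\ref{thm:da} and \eqref{eq:chain} give existence for all three concepts. A block or weak block can be restricted to a component containing an agent who gains strictly. This component is a star with at most $\max\{Q_F,Q_W\}+1$ agents, so all candidates can be listed in polynomial time.

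In the second row, verification is polynomial by Theorems~\ref{thm:verify} and~\ref{thm:equiv}. Existence is therefore in $\NP$, and it is $\NP$-hard by Theorem~\ref{thm:np} and \eqref{eq:chain}.

In the third row, a block of any of the three kinds can be checked in polynomial time. So verification is in $\coNP$ and existence is in $\Sig$. Hardness follows from Theorem~\ref{thm:sigma} and \eqref{eq:chain}, after exchanging the roles of firms and workers if necessary.
\end{proof}

\section{Open question}\label{sec:open}

Corollary~\ref{cor:main} classifies markets by the largest quota on each side. One can also count the agents whose quota exceeds two. With no such agent, existence is in $\NP$. With three of them, it is $\Sig$-complete. Our reduction needs one such agent to split a tour into two paths and another to join the paths again, so it says nothing about markets with a single such agent.

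\begin{question}
Suppose that one agent has quota three and all other agents have quota at most two. Can membership in the core be decided in polynomial time?
\end{question}

\section{Conclusion}\label{sec:conc}

Under responsive preferences, the core, the strong core and setwise stability have the same computational complexity, and it is governed by the quotas. When nobody has more than two partners, a proposed matching can be checked efficiently against all groups, although deciding whether any matching passes the check is $\NP$-complete. A third partner for three agents makes the check itself intractable and moves existence to the second level of the polynomial hierarchy. Choosing a different concept between setwise stability and the core does not remove these lower bounds. A designer who wants an efficiently computable solution must therefore restrict preferences further, or tolerate some deviations that would benefit every member of a group.

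\end{document}
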